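# Exact Hamiltonian formulation of the non-local Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optomechanical searches for quantum-gravity non-locality rest on the equation $f(\mathcal S)\psi=V\psi$, which has infinitely many time derivatives. Its Hamiltonian has been known only to first order in the non-locality parameter $\epsilon$, where it is not Hermitian. We construct an exact self-adjoint Hamiltonian for general potentials in any dimension. It generates every solution with frequencies in a complex domain fixed by a sharp condition on $f$. The Noether charge is its positive norm, and the initial-value problem is stable for all times and complete up to an explicit error. For the string-field form factor the construction is explicit and reaches the optimal energy $\hbar^2/2ml_k^2$. For a class of asymptotically polynomial form factors it reaches all real energies. For the oscillator we justify perturbation theory to all orders and show that the secular terms, previously discarded, produce squeezing that does not vanish as $\epsilon\to0$.

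## I. Introduction

Several approaches to quantum gravity preserve Lorentz invariance at the price of kinetic operators with infinitely many derivatives [1,2]. The length $l_k$ that governs these operators may lie far above the Planck length. Belenchia et al. derived their non-relativistic limit and proposed to bound $l_k$ with massive quantum oscillators [3,4].

A Hamiltonian for this model was obtained in Ref. [5], to first order in $\epsilon=m\omega l_k^2/\hbar$. It is not Hermitian, so states were normalised anew at each time, and terms growing with time were dropped. Ciszak et al. [6] went beyond perturbation theory for stationary states by numerically integrating an energy-dependent equation in momentum space. They left the Hamiltonian of the full theory open. General canonical formalisms for non-local Lagrangians exist [7], but do not by themselves provide a positive norm.

Here we construct the exact Hamiltonian, and determine when and up to what energy it exists.

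The method has precedents. Modified scalar products for energy-dependent potentials are discussed in Ref. [8]. Removing a frequency dependence by adding auxiliary variables is familiar for resolvent-like interactions and dispersive media [9]. Self-adjoint linearisations of bounded analytic operator functions on an interval are due to Virozub, Matsaev, Langer and Markus [10]. The Lambert function is known to govern non-local dispersion on constant backgrounds [11]. What we add is an explicit linearisation of the unbounded non-local problem, valid up to its critical energy, with quantitative estimates. Our proofs do not rely on those results.

Section II constructs the Hamiltonian and Sec. III determines its range of validity. Sections IV and V treat the spectrum and dynamics of the oscillator. Section VI adds a cavity mode, and Sec. VII concludes.

## II. Non-local Schrödinger equation

In the units of Ref. [5], the equation is

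$$
f(\mathcal S)\psi=V\psi,\qquad \mathcal S=i\partial_t-K,\qquad f(z)=z-2a_2\epsilon z^2+\dots \tag{1}
$$

The function $f$ is entire, real on the real axis, and vanishes only at $0$. The oscillator has $K=p^2/2$ and $V=x^2/2$. We allow any self-adjoint $K$ with $0\le K\le\kappa_{\max}\le\infty$ on a separable Hilbert space $\mathfrak h$.

Let $\Omega\ne\mathbb C$ be a simply connected domain, symmetric about the real axis and containing $0$. Let $E_*\le\infty$ be the upper end of the interval $\Omega\cap\mathbb R$. Our hypothesis on $f$ is

$$
\operatorname{Im}f(z-\kappa)\,\operatorname{Im}z>0\quad\text{for } z\in\Omega\setminus\mathbb R \text{ and all finite }\kappa\in[0,\kappa_{\max}]. \tag{P}
$$

Fix a real base point $E_b<0$ in $\Omega$. We assume that $V=V_+-V_-$, where $V_+\ge0$ is a closed quadratic form and

$$
0\le V_-\le\vartheta\,|f(E_b-K)|,\qquad \vartheta<1. \tag{2}
$$

The intersection $\mathcal D$ of the form domains of $V_+$ and $|f(E_b-K)|$ is assumed dense. Every non-negative potential with this density property qualifies. Put

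$$
L(E)=f(E-K)-V,\qquad A=-L(E_b),\qquad \|\phi\|_A^2=\langle\phi,A\phi\rangle .
$$

We show below that $A$ is strictly positive. It is therefore an isomorphism from $\mathcal D$ onto the dual space $\mathcal D^*\supset\mathfrak h$.

Following the usual definition of infinite-order equations [2], a *solution with frequencies in $\Omega$* is a function

$$
\psi(t)=\oint_\Gamma\frac{dE}{2\pi i}\,e^{-iEt}\hat\psi(E)\quad\text{with}\quad \oint_\Gamma dE\,e^{-iEt}L(E)\hat\psi(E)=0\ \text{ for all }t. \tag{3}
$$

Here $\Gamma$ is a simple closed contour in $\Omega$. The $\mathcal D$-valued function $\hat\psi$ is holomorphic on and outside $\Gamma$ and vanishes at infinity. At each momentum, this definition sums the Taylor series of $f(\mathcal S)$. It allows continuous spectra and does not exclude runaway solutions in advance.

If $f(z)=\sum f_nz^n$, the $U(1)$ Noether charge is $\sum_nf_n\sum_{j+k=n-1}\langle\mathcal S^j\psi,\mathcal S^k\psi\rangle$. Its first two terms were given in Ref. [4]. In summed form it reads

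$$
Q=\oint\overline{\frac{dE'}{2\pi i}}\oint\frac{dE}{2\pi i}\,e^{i(\bar E'-E)t}\Big\langle\hat\psi(E'),\frac{L(\bar E')-L(E)}{\bar E'-E}\,\hat\psi(E)\Big\rangle . \tag{4}
$$

A single mode $e^{-iEt}\phi$ with real $E$ has $Q=\langle\phi,f'(E-K)\phi\rangle$.

### A. Construction of the Hamiltonian

Let $\zeta$ be the Riemann map of $\Omega$ onto the unit disc with $\zeta(E_b)=0$ and $\zeta'(E_b)>0$. Set

$$
\chi=\frac{(1+\zeta)^2}{4\zeta}.
$$

This function maps $\Omega$ conformally onto the Riemann sphere minus $[0,1]$ and reverses the sign of the imaginary part. It has a pole at $E_b$ with residue $\rho>0$, and decreases from $\infty$ to $1$ on $(E_b,E_*)$.

Regard $f(E-\kappa)-f(E_b-\kappa)$ as a function of $\chi$. It is holomorphic off $[0,1]$ and vanishes at infinity. By (P), its imaginary part has the opposite sign to $\operatorname{Im}\chi$. The Herglotz representation theorem gives a non-zero finite positive measure $\nu_\kappa$ such that

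$$
f(E-\kappa)-f(E_b-\kappa)=\int_{[0,1]}\frac{d\nu_\kappa(s)}{\chi(E)-s}. \tag{5}
$$

The moments of $\nu_\kappa$ are continuous in $\kappa$.

Differentiating (5) shows that $f'(E-\kappa)>0$ for real $E\in\Omega$. Hence $A\ge(1-\vartheta)|f(E_b)|>0$. Evaluating (5) near $E_b$, and at $E=0$ where $f(-\kappa)\le0$, gives

$$
\nu_\kappa([0,1])=\rho f'(E_b-\kappa)\le\chi(0)\,|f(E_b-\kappa)|. \tag{6}
$$

Represent $\mathfrak h$ as $L^2(M,d\mu)$ with $K$ acting as multiplication by $\kappa(q)$. For a particle, this is momentum space. Let $\mathcal E$ be the Hilbert space of functions $\Phi(q,s)$ with

$$
\|\Phi\|^2=\int d\mu(q)\int d\nu_{\kappa(q)}(s)\,|\Phi(q,s)|^2 .
$$

Define $(T\Phi)(q,s)=s\,\Phi(q,s)$ and $(B\phi)(q,s)=\phi(q)$. Then $0\le T\le1$, and $B:\mathcal D\to\mathcal E$ is bounded by (2) and (6). Equation (5) becomes

$$
L(E)=-A+B^*R(E)B,\qquad R(E)=(\chi(E)-T)^{-1}. \tag{7}
$$

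Now define

$$
Z=A^{-1}B^*,\qquad G=T+BA^{-1}B^*. \tag{8}
$$

The operator $G$ is bounded, self-adjoint and non-negative. Let $\mathcal P$ be its spectral subspace for $(1,\infty)$. On $\mathcal P$ we set

$$
\boxed{\,H=\chi^{-1}(G),\qquad J=Z\,|\chi'(H)|^{-1/2}\,} \tag{9}
$$

where $\chi^{-1}$ is the inverse function. The operator $H$ is self-adjoint and bounded below by $E_b$. For $E_b<E_c<E_*$, let $\mathcal P(E_c)$ be its spectral subspace for energies at most $E_c$. The map $J$ is bounded from $\mathcal P(E_c)$ to $\mathcal D$.

### B. Equivalence with the non-local equation

**Theorem 1.** *Assume (P) and (2).*

1. *The solutions with frequencies in $\Omega$ are exactly the functions*
$$\psi(t)=Je^{-itH}\Psi,$$
*with $\Psi\in\mathcal P(E_c)$ for some $E_c<E_*$. The vector $\Psi$ is determined by $\psi(0)$. In particular, all frequencies are real.*
2. *The Noether charge is $Q=\|\Psi\|^2$.*
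3. *For all real $t$,*
$$\|\psi(t)\|_A^2\le\frac{\chi(E_c)}{\chi(E_c)-1}\,\|\psi(0)\|_A^2 .$$
4. *Let $c(E)=\inf_\kappa f'(E-\kappa)$, with $\kappa$ ranging as in (P). Every $\phi\in\mathcal D$ satisfies*
$$\operatorname{dist}_{\mathfrak h}\big(\phi,J\mathcal P(E_c)\big)^2\le\|\phi\|_A^2\Big/\int_{E_b}^{E_c}c(E)\,dE .$$

Part 4 says that the exact theory misses no low-energy states. For $f(z)=z$ it is Chebyshev's inequality for the weight of a state above the energy $E_c$.

*Proof.* We prove parts 1 and 3 here, and parts 2 and 4 in Appendix A. On $\mathcal P(E_c)$ the factor $|\chi'(H)|^{-1/2}$ is boundedly invertible and commutes with $H$. We may therefore work with $Z$ in place of $J$.

For $\Psi\in\mathcal P(E_c)$, Eq. (8) gives $\|Z\Psi\|_A^2=\langle\Psi,(G-T)\Psi\rangle$. Since $0\le T\le1$, and $G\ge\chi(E_c)$ on this subspace,

$$
\big(1-1/\chi(E_c)\big)\langle\Psi,G\Psi\rangle\le\|Z\Psi\|_A^2\le\langle\Psi,G\Psi\rangle . \tag{10}
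$$

The quantity $\langle\Psi,G\Psi\rangle$ is conserved by $e^{-itH}$. This proves the estimate in part 3 and shows that $Z$ is injective on $\mathcal P(E_c)$.

From (7) and $BZ=G-T$ we obtain

$$
L(E)Z=-B^*R(E)\,(\chi(E)-G). \tag{11}
$$

Given $\Psi\in\mathcal P(E_c)$, put $\hat\psi(E)=Z(E-H)^{-1}\Psi$. The quotient $(\chi(E)-\chi(H))/(E-H)$ is holomorphic across the spectrum of $H$. By (11), so is $L\hat\psi$. Thus $Ze^{-itH}\Psi$ is a solution.

For the converse, choose $E_m\in(E_b,E_*)$ with $\chi(E_m)>\|G\|$. Equation (11) and its adjoint give

$$
-L(E)^{-1}=A^{-1}+Z(\chi(E)-G)^{-1}BA^{-1},\qquad E\in\Omega\setminus[E_m,E_*). \tag{12}
$$

Let $\psi$ be any solution. Differentiating (3) at $t=0$ shows that all moments of $Y=L\hat\psi$ on $\Gamma$ vanish. Hence $Y$ continues holomorphically inside $\Gamma$. By (12), $\hat\psi=L^{-1}Y$ continues to the complement of a segment $I=[E_m,E_c]$ with $E_c<E_*$. Shrink $\Gamma$ to a small loop around $I$ that leaves $E_b$ outside.

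Put $\Phi(E)=R(E)B\hat\psi(E)$. Equations (7) and (8) give

$$
(\chi-G)\Phi=-BA^{-1}Y,\qquad Z\Phi=\hat\psi+A^{-1}Y. \tag{13}
$$

For $g$ holomorphic near $I$, define $\Lambda(g)=\oint g\,\Phi\,dE/2\pi i$, and let $\Psi=\Lambda(1)$. Since $Y$ is holomorphic, the first identity in (13) implies $G\Lambda(g)=\Lambda(\chi g)$. For non-real $w$ it follows that

$$
(w-G)^{-1}\Psi=\Lambda\big(1/(w-\chi)\big).
$$

The right side is holomorphic for all $w\notin\chi(I)$. By Stone's formula, the spectral measure of $G$ in the vector $\Psi$ is supported in $\chi(I)$. Thus $\Psi\in\mathcal P(E_c)$. Cauchy's formula in $w$ then yields

$$
\Lambda(g)=g(H)\Psi. \tag{14}
$$

Taking $g(E)=e^{-iEt}$ and using the second identity in (13), we find $\psi(t)=Ze^{-itH}\Psi$. ∎

On wave functions the evolution is generated by $JHJ^{-1}$, which is self-adjoint for the scalar product $Q$. This evolution and this scalar product do not depend on the auxiliary choice of $E_b$. The drift of $\|\psi\|^2$ noticed in Refs. [4,5] reflects only the difference between $\|\psi\|^2$ and $Q$.

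## III. Form factors and range of validity

**Condition (P) is necessary.** Suppose it fails for some $\kappa$, and let $\phi$ be a plane wave with kinetic energy $\kappa$ in a periodic box of suitable length. The upper half of $\Omega$ is connected, so there are two cases.

- $f(z-\kappa)$ is real at some non-real $z\in\Omega$. Then $e^{-izt}\phi$ and $e^{-i\bar zt}\phi$ solve (1) with the constant potential $V=f(z-\kappa)$, and one of them is a runaway.
- $\operatorname{Im}f(z-\kappa)<0$ throughout the upper half of $\Omega$. Applying (5) to $-f$ gives $f'(E-\kappa)<0$ for real $E\in\Omega$. The mode $e^{-iEt}\phi$, with $V=f(E-\kappa)$, then has negative charge.

Without (P), therefore, positivity or unitarity already fails for constant potentials.

**String field theory.** In the conventions of Refs. [4,5], this gives $f(z)=ze^{-\lambda z}$ with $\lambda=2\epsilon$. We take $\kappa_{\max}=\infty$ and

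$$
\Omega=\{u+iv:\ |v|<\pi/\lambda,\ u<v\cot\lambda v\},\qquad E_*=1/\lambda .
$$

This domain is invariant under translations to the left. Condition (P) follows from $\operatorname{Im}f(u+iv)=e^{-\lambda u}(v\cos\lambda v-u\sin\lambda v)$.

The function $f$ maps $\Omega$ conformally onto $\mathbb C\setminus[f_*,\infty)$, with $f_*=1/(e\lambda)$. Its inverse is given by the principal Lambert function $W_0$ [12]. Writing $f_b=f(E_b)$, we have

$$
\chi(E)=\frac{f_*-f_b}{f(E)-f_b},\qquad
H=-\frac1\lambda W_0\Big(-\lambda\big[f_b+(f_*-f_b)G^{-1}\big]\Big). \tag{15}
$$

The identity $f(E-\kappa)=e^{\lambda\kappa}[f(E)-\kappa e^{-\lambda E}]$ gives

$$
\nu_\kappa=e^{\lambda\kappa}\big[(f_*-f_b)\delta_0+\kappa\sigma\big],
$$

where $\sigma$ represents $e^{-\lambda E_b}-e^{-\lambda E}$ as in (5). This function is continuous up to the cut away from $\chi=0$, and is $o(1/\chi)$ as $\chi\to0^-$. So $\sigma$ is absolutely continuous, and Stieltjes inversion gives

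$$
\frac{d\sigma}{ds}=\frac{\sin y}{\pi}\,e^{-y\cot y},\qquad 
s=\frac{f_*-f_b}{y\,e^{-y\cot y}/(\lambda\sin y)-f_b},\qquad 0<y<\pi .
$$

Every ingredient of $H$ is now explicit. Since $f$ is concave below $E_*$, the integral in part 4 of Theorem 1 equals $f(E_c)-f_b$.

The domain is optimal. Each non-real point of $\partial\Omega$ is a frequency for a positive constant potential. Each real $E>1/\lambda$ is the frequency of a negative-charge mode for $V=f(E)$. In physical units, $E_*=\hbar^2/(2ml_k^2)$.

**Asymptotically polynomial form factors.** Consider the Kuz'min–Tomboulis type [13]

$$
f(z)=z\,e^{\beta\,\mathrm{Ein}(\lambda^2z^2)},\qquad \mathrm{Ein}(w)=\int_0^w\frac{1-e^{-s}}{s}\,ds,\qquad\beta>0 .
$$

Then

$$
f'(z)=e^{\beta\,\mathrm{Ein}(\lambda^2z^2)}\big[1+2\beta(1-e^{-\lambda^2z^2})\big].
$$

This is at least $1$ on the real axis, and $f''/f'$ is bounded in a thin horizontal strip. In a thinner strip $\operatorname{Re}f'>0$, and vertical integration gives (P). Hence $E_*=\infty$. Letting $E_c\to\infty$ in part 4 shows that the exact initial data are **dense in $\mathfrak h$**.

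**Arbitrary form factors.** Every $f$ has $\operatorname{Re}f'>0$ in a disc $|z|<2r$, with $r\propto1/\epsilon$. Condition (P) then holds on $\Omega=\{|z|<r\}$ with $\kappa_{\max}=r$. Theorem 1 thus applies to every form factor of Ref. [5] once momenta are cut off at a sufficiently small multiple of $\hbar/l_k$.

Such a cutoff is needed for the sign used in Ref. [6], $f(z)=ze^{+\lambda z}$. The oscillator modes obey

$$
\phi''(p)=-2f(E-p^2/2)\,\phi(p),
$$

and for this sign the coefficient decays like a Gaussian. The equation then has a basis of solutions asymptotic to $1$ and $p$. Without a cutoff, no mode is normalisable for any complex $E$.

## IV. Energy spectrum of the oscillator

Take $K=p^2/2$, $V=x^2/2$, $H_0=K+V$ and $E_b=-1$. Write $f(z)=F(\lambda z)/\lambda$ with $\lambda=2\epsilon$ and $F$ fixed. In this section and the next we assume that $F$ satisfies (P) with $\kappa_{\max}=\infty$, and that $|F(z)|\ge c_0|z|$ for $z\le0$ and some $c_0>0$. The string and Kuz'min–Tomboulis form factors both qualify.

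**Proposition 2.** *Fix $n$. As $\epsilon\to0$, the $n$-th eigenvalue $E_n$ of $H$ is simple. This eigenvalue and its wave function $\psi_n$ have asymptotic expansions to all orders, given by formal perturbation theory in (1). The remainders for $\psi_n$ are measured in $\|\cdot\|_A$. In particular,*

$$
E_n=n+\tfrac12+\tfrac38a_2\epsilon\,(2n^2+2n+1)+O(\epsilon^2),\qquad\psi_n=|n\rangle+O(\epsilon). \tag{16}
$$

The proof is in Appendix B. At first order, the eigenvalue equation is

$$
\big(H_0-n-\tfrac12\big)\psi_n^{(1)}=\Big[E_n^{(1)}-2a_2\big(n+\tfrac12-K\big)^2\Big]|n\rangle .
$$

This is also the first-order equation for the Hamiltonian $H_0+2a_2\epsilon(H_0^2-p^2H_0+p^4/4)$ of Ref. [5]. That operator is therefore the first approximation to $JHJ^{-1}$ on each level. Projecting on $|n\rangle$ gives $E_n^{(1)}=\tfrac12a_2\langle n|x^4|n\rangle$, which is (16).

The infinite ladder suggested by (16) need not survive in the exact theory.

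**Proposition 3.** *Let $f(z)=ze^{-\lambda z}$, with any $\lambda>0$. The oscillator has only finitely many real frequencies. They lie in $(0,C\lambda^{-3})$, with $C$ an absolute constant. Each eigenvalue of $H$ has a partner above $1/\lambda$ whose mode has $Q\le0$.*

The proof is in Appendix C. For this form factor, no Hamiltonian with infinitely many real levels generates exact solutions. The restriction to a finite energy range is a property of the model itself.

## V. Dynamics and secular terms

Let $b$ be the mechanical annihilation operator and $N=b^\dagger b$. Define

$$
H_{\rm K}=N+\tfrac12+\tfrac34a_2\epsilon\,\big(N^2+N+\tfrac12\big),\qquad \|\phi\|_1^2=\langle\phi,(H_0+1)\phi\rangle .
$$

Our assumptions give $\|\phi\|_1\le C\|\phi\|_A$ uniformly in $\epsilon$. Fix $E_c=\theta/\lambda$, where $\theta>0$ is an interior point of the domain for $F$.

**Theorem 4.** *Let $|\alpha\rangle$ be a fixed coherent state. There are exact solutions $\psi^\epsilon$, with frequencies at most $E_c$, such that $\|\psi^\epsilon(0)-|\alpha\rangle\|_A\to0$ as $\epsilon\to0$. For every such family, and every $t_\epsilon$ with $\epsilon^2t_\epsilon\to0$,*

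$$
\sup_{|t|\le t_\epsilon}\big\|\psi^\epsilon(t)-e^{-itH_{\rm K}}|\alpha\rangle\big\|_1\to0 .
$$

*Proof.* Write $|\alpha\rangle=\sum c_n|n\rangle$, and let $\phi_k$ be its truncation to $n\le k$. The function

$$
\psi^{\epsilon,k}(t)=\sum_{n\le k}c_ne^{-iE_nt}\psi_n
$$

is an exact solution. Proposition 2 gives

$$
\|\psi^{\epsilon,k}(t)-e^{-itH_{\rm K}}\phi_k\|_1\le C_k(\epsilon+\epsilon^2|t|). \tag{17}
$$

By the growth bound (B1) and dominated convergence,

$$
\|\psi^{\epsilon,k}(0)-|\alpha\rangle\|_A\to\|\phi_k-|\alpha\rangle\|_1 .
$$

Letting $k$ grow slowly enough as $\epsilon\to0$ proves existence.

After rescaling by $\lambda$, the base point tends to $0$ in a fixed domain. So $\chi(E_c)$ has a limit greater than $1$, and the constant in part 3 of Theorem 1 is uniform. Applying part 3 to $\psi^\epsilon-\psi^{\epsilon,k}$ gives

$$
\limsup_{\epsilon\to0}\,\sup_t\|\psi^\epsilon(t)-\psi^{\epsilon,k}(t)\|_1\le C\|\phi_k-|\alpha\rangle\|_1 ,
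$$

with $C$ independent of $k$. Combine this with (17), use that $e^{-itH_{\rm K}}$ preserves $\|\cdot\|_1$, and let $k\to\infty$. ∎

The displaced perturbed ground state of Ref. [5] differs from $|\alpha\rangle$ by $O(\epsilon)$, so the theorem applies to it as well.

Convergence in $\|\cdot\|_1$ controls the first and second moments of every quadrature. The limiting evolution is that of a Kerr oscillator, whose squeezing is well known [14]. For real $\alpha$ and $\tau=\tfrac32a_2\epsilon t$, summing over number states gives

$$
\langle b\rangle=\alpha\,e^{-i(t+\tau)+\alpha^2(e^{-i\tau}-1)},\qquad
\langle b^2\rangle=\langle b\rangle^2\,e^{-i\tau+\alpha^2(e^{-i\tau}-1)^2}.
$$

At fixed $\tau$, the smallest quadrature variance therefore converges to

$$
\tfrac12+\alpha^2-|\langle b\rangle|^2-\big|\langle b^2\rangle-\langle b\rangle^2\big|=\tfrac12-\alpha^2|\tau|+O(\tau^2). \tag{18}
$$

For $a_2=1$, Ref. [5] found a periodic variance modulation of amplitude $\tfrac32\epsilon\alpha^2$. The leading term in (18) is $\tfrac32\epsilon\alpha^2|t|$, larger by the elapsed phase $\omega t$. The secular terms are thus physical, and they dominate the squeezing on the time scale $1/\epsilon$.

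## VI. Interaction with a cavity mode

Let $a$ be the annihilation operator of a cavity mode with detuning $\Delta>0$. We model the linearised optomechanical system by Eq. (1) with

$$
K=\tfrac12p^2+\Delta a^\dagger a,\qquad V=\tfrac12x^2-\sqrt2\,g\,x\,(a+a^\dagger).
$$

This choice keeps the free light local, as in Ref. [5]. At $g=0$, the product of $e^{-in\Delta t}|n\rangle$ and any non-local mechanical solution solves the joint equation.

Completing the square gives

$$
V_+=\tfrac12\big[x-\sqrt2g(a+a^\dagger)\big]^2,\qquad V_-=g^2(a+a^\dagger)^2\le g^2(4a^\dagger a+2).
$$

For the string form factor, $|f(E_b-K)|\ge e^{\lambda|E_b|}(K+|E_b|)$. Condition (2) therefore holds for every $g$ when $E_b$ is negative enough. Equation (15) then gives an exact self-adjoint optomechanical Hamiltonian below $E_*$, non-perturbative in both $\epsilon$ and $g$.

## VII. Discussion and conclusions

Under the sharp condition (P), the non-local Schrödinger equation with frequencies in $\Omega$ is an ordinary unitary quantum theory. Its Hamiltonian is (9) and its norm is the Noether charge. This replaces the first-order, non-Hermitian formulation of Ref. [5] and supplies the full Hamiltonian that was missing in Ref. [6].

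The results have three limits.

- They do not remove modes outside $\Omega$, as Proposition 3 shows. Nor do they address functions outside the class (3), whose relevance is emphasised in Ref. [15].
- Theorem 4 holds at fixed $\alpha$ and without damping.
- An ordinary mechanical anharmonicity also produces Kerr squeezing. It must be calibrated before (18) can reveal non-locality.

Adding a thermal bath to the Hamiltonian of Sec. VI is the natural next step towards an experimental bound.

## Appendix A: Noether charge and completeness

*Part 2 of Theorem 1.* We use the notation of the converse proof, in which $\psi(t)=Ze^{-itH}\Psi$. By (7) and the resolvent identity, the scalar product in (4) equals

$$
-\frac{\chi(\bar E')-\chi(E)}{\bar E'-E}\,\langle\Phi(E'),\Phi(E)\rangle .
$$

On a slightly larger loop around $I$,

$$
\frac{\chi(\bar E')-\chi(E)}{\bar E'-E}=\oint\frac{dw}{2\pi i}\,\frac{\chi(w)}{(w-\bar E')(w-E)} .
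$$

Performing the $E$ and $E'$ integrals with (14) gives

$$
Q=-\oint\frac{dw}{2\pi i}\,\chi(w)\,\langle\Psi,(w-H)^{-2}\Psi\rangle=\langle\Psi,|\chi'(H)|\Psi\rangle .
$$

The factor $|\chi'(H)|^{-1/2}$ in $J$ turns this into the squared norm.

*Part 4.* Let $0\ne\xi\in\mathfrak h$ be orthogonal to $J\mathcal P(E_c)=Z\mathcal P(E_c)$. Then $\eta=BA^{-1}\xi$ is orthogonal to $\mathcal P(E_c)$, so its spectral measure for $G$ is supported in $[0,\chi(E_c)]$. For $E_b<E<E_c$ we may therefore define

$$
X=(\chi(E)-G)^{-1}\eta,\qquad y=A^{-1}\xi+ZX,
$$

$$
h(E)=\langle\xi,y\rangle=\langle\xi,A^{-1}\xi\rangle+\langle\eta,X\rangle>0 .
$$

Since $(\chi-T)X=\eta+BZX=By$, we have $X=R(E)By$. Differentiating $h$ and (7) gives

$$
h'=-\chi'\|X\|^2=\langle y,f'(E-K)y\rangle\ge c(E)\|y\|^2\ge c(E)\,\frac{h^2}{\|\xi\|^2}.
$$

As $E\downarrow E_b$, $h$ tends to $\langle\xi,A^{-1}\xi\rangle$. Integrating $(-1/h)'$ yields

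$$
\langle\xi,A^{-1}\xi\rangle\int_{E_b}^{E_c}c(E)\,dE\le\|\xi\|^2 .
$$

Now take $\xi$ to be the component of $\phi$ orthogonal to $J\mathcal P(E_c)$. The claim follows from

$$
\|\xi\|^2=\langle\xi,\phi\rangle\le\langle\xi,A^{-1}\xi\rangle^{1/2}\|\phi\|_A .\qquad∎
$$

## Appendix B: Proof of Proposition 2

Applied to $F$, Eq. (6) gives $|F'(z)|\le C(1+|F(z)|)$ for $z\le1$. Gronwall's inequality then gives, for $z\le1/\lambda$,

$$
|f'(z)|\le C(1+\lambda|f(z)|),\qquad|f(z)|\le C|z|e^{C\lambda|z|}. \tag{B1}
$$

Let $E\ge-1$ range over a bounded interval. By (B1), the form $L(E)+A$ is bounded by $C(1+\lambda A)$. For small $\lambda$, the form norm of $-L(E)$ is thus uniformly equivalent to $\|\cdot\|_A$, and $-L(E)$ has compact resolvent.

In momentum space, $-L(E)$ is a one-dimensional Schrödinger operator. Its eigenvalues $\mu_0(E)<\mu_1(E)<\dots$ are simple. For a normalised eigenvector $\phi$,

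$$
\mu_n'(E)=-\langle\phi,f'(E-K)\phi\rangle<0. \tag{B2}
$$

By Theorem 1, the eigenvalues of $H$ in this interval are the zeros of the functions $\mu_n$.

*Location of the zeros.* We claim that $\mu_n(E)\to n+\frac12-E$ as $\lambda\to0$. The upper bound follows from the min–max principle, with number states as trial vectors and (B1) for dominated convergence.

For the lower bound, the first $n+1$ eigenvectors are bounded in $\|\cdot\|_1$. Along a subsequence they converge in $L^2$, and weakly in $\|\cdot\|_1$, to an orthonormal family. Apply weak lower semicontinuity to the $V$ term and Fatou's lemma in momentum space to the kinetic term. On the span of the limits, this gives $H_0-E\le\liminf\mu_n(E)$. Min–max proves the claim, and monotonicity makes the convergence uniform in $E$.

Thus $E_n\to n+\frac12$, and the gaps around $\mu_n$ tend to $1$. At least half the weight of $\phi$ lies in a fixed bounded range of $K$, where $f'(E-K)\ge\frac12$. Hence $\mu_n'\le-\frac14$.

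*Expansion.* At order $\lambda^j$, the equation $L(E)\phi=0$ has the form

$$
\big(H_0-n-\tfrac12\big)\phi^{(j)}=E^{(j)}|n\rangle+r_j ,
$$

where $r_j$ is a finite combination of number states fixed by lower orders. There is a unique solution with $\phi^{(j)}\perp|n\rangle$.

Let $\tilde E$ and $\tilde\phi$ be the sums up to order $k$. For $z\le1$, the Taylor remainder of $F$ after degree $k+1$ is at most $C|z|^{k+2}e^{C|z|}$. Since $\tilde\phi$ is a polynomial times a Gaussian,

$$
\|L(\tilde E)\tilde\phi\|=O(\lambda^{k+1}).
$$

The spectral theorem and the gap give $\mu_n(\tilde E)=O(\lambda^{k+1})$. The slope bound then gives $E_n-\tilde E=O(\lambda^{k+1})$.

By (B1), also $\|L(E_n)\tilde\phi\|=O(\lambda^{k+1})$. The gap now places $\tilde\phi$ within $O(\lambda^{k+1})$ of $\ker L(E_n)$ in the form norm. ∎

## Appendix C: Proof of Proposition 3

In momentum space, the form of $-L(E)$ is

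$$
\int\big(\tfrac12|\phi'|^2+U|\phi|^2\big)\,dp,\qquad U=-f(E-p^2/2).
$$

It is positive for $E\le0$. For $E>0$, put $p_0=\sqrt{2E}$ and consider $p>0$. The other half-line is identical.

At $p=p_0+r$ with $r>0$, we have $U\ge p_0r$. At $p=p_0-r$ with $0\le r\le p_0$, we have $|U|\le p_0r\,e^{-\lambda p_0r/2}$. Define

$$
\mathcal O=\int_0^\infty\big(\tfrac12|\phi'|^2+p_0r|\phi|^2\big)(p_0+r)\,dr,\qquad \mathcal I=\int_0^{p_0}\tfrac12|\phi'|^2dp .
$$

Rescaling $r$ by $p_0^{-1/3}$ in the trace inequality gives $|\phi(p_0)|^2\le C_1p_0^{-1/3}\mathcal O$. The Cauchy–Schwarz inequality gives $|\phi(p_0-r)|^2\le2|\phi(p_0)|^2+4r\mathcal I$. Therefore

$$
\int_0^{p_0}|U||\phi|^2dp\le\frac{8C_1}{(\lambda^3p_0^2)^{2/3}}\,\mathcal O+\frac{64}{\lambda^3p_0^2}\,\mathcal I .
$$

Both coefficients are less than $1$ when $E\ge C\lambda^{-3}$. Then $-L(E)>0$, and there is no mode.

The operators $-L(E)=V+e^{-\lambda E}(K-E)e^{\lambda K}$ form an analytic family of type (B) near the real axis [16]. They have compact resolvent and simple eigenvalues, so each $\mu_n$ is real-analytic on $\mathbb R$.

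On $[0,C\lambda^{-3}]$, the $\mu_n$ tend to infinity uniformly as $n\to\infty$. Each is positive at both ends of this interval. The total number of zeros is therefore finite.

If $E_n<1/\lambda$ is a zero of $\mu_n$, then $\mu_n'(E_n)<0$. So $\mu_n$ has a later, last zero, at which $\mu_n'\ge0$. The corresponding mode has $Q=-\mu_n'\le0$ by the derivative formula in (B2). This zero lies above $1/\lambda$, because $f'(E-K)$ is positive for $E\le1/\lambda$. ∎
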